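# The triple logarithm at the endpoint for lacunary means over function fields

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a function $f$ on $\mathbb R^d$, $d\ge2$, consider its means over spheres of radii $2^k$. We ask how close to $L^1$ the function may be if these means are to converge almost everywhere as $k\to-\infty$.

The associated maximal operator is bounded on $L^p$ for $p>1$ (Calderón [1], Coifman and Weiss [4]), and it maps $H^1$ to $L^{1,\infty}$ (Christ [2]). The weak type $(1,1)$ problem is recorded in [9] and [8]. Seeger, Tao and Wright [10], [11] proved a weak type $L\log\log L$ inequality. Cladek and Krause [3] lowered this to $L\log\log\log L$ for characteristic functions, and to $L\log\log\log L(\log\log\log\log L)^{1+\varepsilon}$ in general. Recently Lai and Liu [7] showed that the weak type $(1,1)$ inequality is false. Their theorems come with no upper bound for the height of the examples, so they leave open which Orlicz class is the right one.

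We do not settle that question in $\mathbb R^d$. The purpose of this paper is to answer it completely for isotropic dilates of the paraboloid over a local field of odd positive characteristic. There the triple logarithm is exactly what is needed.

Let $q$ be an odd prime power and let $K=\mathbb F_q((t))$, with $|t|=q^{-1}$. Haar measure is normalized so that $\mathcal O=\mathbb F_q[[t]]$ has measure one. Let $d\ge2$ and $n=d-1$, and put $\gamma(u)=(u,u\cdot u)$ for $u\in K^n$. The means at radius $q^k$ and their maximal function are
$$
A_kf(x)=\int_{\mathcal O^n}f(x-t^{-k}\gamma(u))\,du,\qquad \mathcal Mf(x)=\sup_{k\in\mathbb Z}|A_kf(x)|. \tag{1.1}
$$
We write $\mathcal L_3(s)=\log\log\log(100+s)$.

**Theorem 1.1.** *Let $\varphi:[0,\infty)\to[1,\infty)$ be nondecreasing and let $\Phi(s)=s\varphi(s)$. The following are equivalent.*

*(i) $\liminf_{s\to\infty}\varphi(s)/\mathcal L_3(s)>0$.*

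*(ii) $\operatorname{meas}\{\mathcal Mf>\alpha\}\le C\int\Phi(|f|/\alpha)$ for all $f$ and all $\alpha>0$.*

*(iii) $\lim_{k\to-\infty}A_kf=f$ almost everywhere whenever $\int\Phi(|f|)<\infty$.*

*If (i) fails, there is $f\ge0$ with $\int\Phi(f)<\infty$ and $\limsup_{k\to-\infty}A_kf=\infty$ almost everywhere in $\mathcal O^d$.*

This follows from our two main results. All constants may depend on $d$ and $q$.

**Theorem I.** *For all $f$ and all $\alpha>0$,*
$$
\operatorname{meas}\{\mathcal Mf>\alpha\}\lesssim\int\frac{|f|}{\alpha}\,\mathcal L_3\Big(\frac{|f|}{\alpha}\Big)dx .
$$

**Theorem II.** *For every integer $L\ge1$ there is a function $f\ge0$ supported in $\mathcal O^d$ such that*
$$
\int f=1,\qquad \|f\|_\infty\le\exp\exp(Cq^{7nL}),
$$
$$
\operatorname{meas}\Big\{\max_{1\le k\le Lq^{nL}}A_kf>\tfrac1{12}\Big\}\ge \frac{L}{1296}.
$$

*Remarks.* (a) The proof of Theorem I uses the notion of thickness from [10], [11] and the idea, from [3], of removing heavy plates. It works in every non-archimedean local field of odd residue characteristic.

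(b) The outline of the proof of Theorem II is due to Lai and Liu [7]. One proceeds in rounds. In each round the function is concentrated as seen from the directions not yet used, without disturbing the directions used before. Then a small set of directions is selected which serves $L$ radii at once. The bookkeeping by supports and square integrals is also theirs.

(c) The new ingredient is Proposition 4.3. The directions to be left undisturbed form a set with structure at the finest scale $q^{-s}$ reached so far. Treating its $q^s$ pieces one at a time would exponentiate the number of scales in every round. Proposition 4.3 uses a number of scales which is *linear* in $s$. It relies on the subfield $\mathbb F_q((t^s))$ of $K$, and we know of no substitute in $\mathbb R$ or $\mathbb Q_p$. We also use that the slope of a paraboloid is an affine function of the horizontal variable.

One may also ask about the $L^p$ endpoint problem of [9] in this setting. For $E\subset1+t\mathcal O$ let
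$$
\mathcal M_Ef(x)=\sup_{r\in E}\Big|\int_{\mathcal O^n}f(x-r\gamma(u))\,du\Big|,
$$
and let $N(E,\delta)$ be the number of balls of radius $\delta$ needed to cover $E$. The example given in [9, §8.2] for a modified operator applies here to $\mathcal M_E$ itself. Thus over $K$ the entropy condition alone is not sufficient.

**Proposition 1.2.** *Let $1<p<d/(d-1)$. There is $E\subset1+t\mathcal O$ with $N(E,\delta)\approx\delta^{-(d-1)(p-1)}$ for $\delta\le 1$, such that $\mathcal M_E$ does not map $L^{p,\sigma}$ to $L^{p,\infty}$ for any $\sigma>1$.*

*Notation.* The coefficient of $t^j$ in $a\in K$ is denoted by $[a]_j$ and is called the digit at position $j$. We use the maximum norm on $K^d$ and write $x=(x',x_d)$. A cube of side $q^{-j}$ is a coset of $t^j\mathcal O^d$. The lengths $\ell,\rho,\delta$ in §§2–3 are powers of $q$. We write $\mathbf 1[\,\cdot\,]$ for the indicator of a condition.

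*Structure of the paper.* In §2 we collect estimates for a single mean. Theorem I is proved in §3. In §4 we construct finite sets whose projections have prescribed multiplicities, and in §5 we use them to prove Theorem II. Theorem 1.1 and Proposition 1.2 are proved in §6.

## 2. Estimates on a single mean

We extend $A_k$ to functions $g(y,u)$ on $K^d\times\mathcal O^n$ by
$$
A_kg(x)=\int_{\mathcal O^n} g(x-t^{-k}\gamma(u),u)\,du .
$$
Then $\|A_kg\|_1=\|g\|_1$ for $g\ge0$. From the identity
$$
t^{-k}\big(\gamma(u)-\gamma(u-t^kh)\big)=(h,\,2u\cdot h-t^kh\cdot h) \tag{2.1}
$$
we get, for $g\ge0$,
$$
\|A_kg\|_2^2=q^{-kn}\iiint g(y,u)\,g\big(y+(h,2u\cdot h-t^kh\cdot h),\,u-t^kh\big)\,dh\,du\,dy. \tag{2.2}
$$

For fixed $k$ we shall also use the coordinates
$$
\xi=t^kx',\qquad z=x_d-t^kx'\cdot x',\qquad dx=q^{kn}\,d\xi\,dz. \tag{2.3}
$$
In these coordinates $x=y+t^{-k}\gamma(u)$ means
$$
u=\xi-t^ky',\qquad z=y_d-2\xi\cdot y'+t^ky'\cdot y'. \tag{2.4}
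$$
So for fixed $\xi$, the function $q^{kn}A_kf$ is the density of the image of $f(y)\mathbf 1[\xi-t^ky'\in\mathcal O^n]\,dy$ under the map $y\mapsto z$ in (2.4).

Let $f\ge0$ be bounded and supported in $\mathcal O^d$. For $(y,u)\in\mathcal O^d\times\mathcal O^n$ define
$$
\Pi_{\rho,\delta}(y,u)=y+\{(h,s):|h|\le\rho,\ |s-2u\cdot h|\le\delta\},\qquad H_{\rho,\delta}(y,u)=\frac1\delta\int_{\Pi_{\rho,\delta}(y,u)}f,
$$
$$
J^k_\rho(y,u)=\int_{|h|=\rho}f\big(y+(h,2u\cdot h-t^kh\cdot h)\big)\,dh .
$$

**Lemma 2.1.** *Let $\rho^2\le\delta\le\rho\le1$.*

*(i) For $R>0$ the set*
$$
\Omega_{\rho,\delta}(R)=\bigcup_{k\ge1}\{y+t^{-k}\gamma(u):H_{\rho,\delta}(y,u)>Rq^{kn}\}
$$
*has measure $\lesssim R^{-1}\|f\|_1$.*

*(ii) For $k\ge1$, $y\in\mathcal O^d$ and $0<\tau\le\infty$,*
$$
\int_{\mathcal O^n}\mathbf 1[H_{\rho,\delta}\le\tau]\,J^k_\rho\,du=\int_{\mathcal O^n}\mathbf 1[H_{\rho,\delta}\le\tau]\,(H_{\rho,\delta}-H_{\rho/q,\delta})\,du .
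$$

*Proof.* The plate $\Pi_{\rho,\delta}(y,u)$ is a coset of a group which depends only on the ball $I$ of radius $\delta/\rho$ containing $u$. Hence $\mathcal O^d\times\mathcal O^n$ is partitioned into sets $\Pi\times I$, and $H_{\rho,\delta}$ is constant on each of them.

Consider the image of $\Pi\times I$ under $(y,u)\mapsto x=y+t^{-k}\gamma(u)$. Here $x'$ lies in a ball of radius $q^k\delta/\rho$. For given $x'$, (2.1) shows that $x_d$ lies in a ball of radius $\delta$. So, if $H_{\rho,\delta}>0$ on $\Pi\times I$, the image has measure at most
$$
q^{kn}\delta\operatorname{meas}(I)=\frac{q^{kn}}{H_{\rho,\delta}}\iint_{\Pi\times I}f(y)\,dy\,du .
$$
Summing over those $k$ with $Rq^{kn}<H_{\rho,\delta}$, and then over the sets $\Pi\times I$, gives (i).

For (ii), replace $u$ by $u+v$ and average over $|v|\le\delta/\rho$. The indicator is unchanged. If $|h|=\rho$, then $2v\cdot h$ is uniformly distributed in the ball $\{|s|\le\delta\}$, and this ball contains $t^kh\cdot h$. So the average of $J_\rho^k$ is $H_{\rho,\delta}-H_{\rho/q,\delta}$. $\square$

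Next let $Q$ be any cube of side $\ell<q^k$. Let $\phi\ge0$ be bounded and supported in $Q$, with mean $\phi_Q$ over $Q$, and put $F=A_k\phi$. Denote by $E_\delta$ the average in the variable $x_d$ over balls of radius $\delta$. For $0<\lambda\le\infty$ define
$$
G_k(\phi,\lambda)=\sum_{\delta<\ell}\mathbf 1\Big[\max_{\delta<\delta'\le\ell}E_{\delta'}F\le\lambda\Big]\,(E_\delta F-E_{q\delta}F). \tag{2.5}
$$
This is a stopped martingale, so the sum converges in $L^2$ and almost everywhere. The point of the next lemma is that stopping does not destroy the orthogonality between different cubes.

**Lemma 2.2.** *(i) $F=A_k(\phi_Q\mathbf 1_Q)+G_k(\phi,\lambda)$ outside a set of measure at most $\|\phi\|_1/\lambda$.*

*(ii) $\|G_k(\phi,\lambda)\|_2^2\le\min\{q\lambda\|\phi\|_1,\ \|F\|_2^2\}$.*

*(iii) Functions (2.5) which belong to the same $k$ and to disjoint cubes are orthogonal.*

*Proof.* For fixed $\xi$, the map (2.4) sends $Q$ into one ball of radius $\ell$, provided that $\xi-t^ky'\in\mathcal O^n$. This condition does not depend on $y\in Q$. Thus $E_\ell F=A_k(\phi_Q\mathbf 1_Q)$, and (i) follows from the martingale maximal inequality.

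Where $E_\ell F>\lambda$ we have $G_k=0$. Elsewhere $0\le E_\ell F+G_k\le q\lambda$, because $E_\delta F\le qE_{q\delta}F$. Since martingale differences are orthogonal and stopping preserves integrals, (ii) follows.

For (iii), let $Q\ni a$ and $\tilde Q\ni\tilde a$ be disjoint cubes with sides $\ell\ge\tilde\ell$. Suppose first that $|a'-\tilde a'|\le\ell$. Then $|a_d-\tilde a_d|>\ell$. By (2.1) the sets $Q+t^{-k}\gamma(\mathcal O^n)$ and $\tilde Q+t^{-k}\gamma(\mathcal O^n)$ are disjoint, and they support the two functions.

Now suppose that $|a'-\tilde a'|>\ell$. Terms of (2.5) with different $\delta$ are orthogonal in $x_d$. Let $\Delta$ and $\tilde\Delta$ be the two terms with the same $\delta$. By (2.4), each $E_{\delta'}F$ with $\delta\le\delta'\le\ell$ is invariant under
$$
(\xi,z)\mapsto(\xi+v,\ z-2v\cdot a'),\qquad |v|\le\delta/\ell .
$$
Hence so is $\Delta$, and the same holds for $\tilde\Delta$ with $\tilde a'$ in place of $a'$. Therefore
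$$
\iint\Delta\tilde\Delta\,d\xi\, dz=\iint\Delta(\xi,z)\,\tilde\Delta\big(\xi,z+2v\cdot(\tilde a'-a')\big)\,d\xi\,dz .
$$
Averaging in $v$ averages $\tilde\Delta$ in $z$ over a ball of radius at least $q\delta$. This gives zero. $\square$

## 3. The weak type estimate

**Proposition 3.1.** *Let $B\ge2$ be an integer and let $N=2^B$. Suppose that $f$ is supported in a cube $Q$ of side $\ell$ and that $0\le f\le q^{N/2}$. Then there is a set $\Omega$ of measure $\lesssim\|f\|_1$ such that, for $q^k>\ell$,*
$$
A_kf\le A_k(f_Q\mathbf 1_Q)+G_k+b_k\qquad\text{a.e. outside }\Omega .
$$
*Here $G_k$ is a sum of two functions (2.5) belonging to $Q$, $b_k\ge 0$, and*
$$
\sum_k\|G_k\|_2^2\lesssim B^{-1}\|f\|_1,\qquad \sum_k\|b_k\|_1\lesssim(\log B)\|f\|_1 .
$$

*Proof.* After a translation and a dilation we have $Q=\mathcal O^d$ and $k\ge1$. Put $\rho_0=1$ and $\rho_i=q^{-2^{i-1}}$ for $1\le i\le B+1$, so that $\rho_{B+1}=q^{-N}$. Define
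$$
\theta(y)=\max_{q^{-N}<\rho\le1}H_{\rho,\rho},\qquad H(y,u)=\max_{0\le i\le B}H_{\rho_i,\rho_i^2}(y,u).
$$
Note that $H_{\rho,\rho}$ does not depend on $u$. Let $\Omega$ be the union of the corresponding $N$ sets $\Omega_{\rho,\rho}(N)$ and $B+1$ sets $\Omega_{\rho_i,\rho_i^2}(B)$. By Lemma 2.1 (i), $\operatorname{meas}(\Omega)\lesssim\|f\|_1$.

We first prove two $L^2$ estimates, valid for $0\le\phi\le f$:
$$
\|A_k\phi\|_2^2\le q^{-kn}\int\phi\,(N\theta+q^{-N/2}), \tag{3.1}
$$
$$
\|A_k(\phi\mathbf 1[H\le\tau])\|_2^2\le q^{-kn}\big((B+1)\tau+q^{-N/2}\big)\|\phi\|_1. \tag{3.2}
$$
In (2.2) we bound the second factor by $f$. The integral of this factor over $|h|\le q^{-N}$ is at most $q^{-N/2}$. What remains is the sum of the $J_\rho^k$ with $q^{-N}<\rho\le1$. Lemma 2.1 (ii) with $\delta=\rho$ and $\tau=\infty$ gives (3.1).

For (3.2), let $\rho_{i+1}<\rho\le\rho_i$ and $\delta=\rho_i^2$. Then $\rho^2\le\delta\le\rho$, and $H\le\tau$ implies $H_{\rho,\delta}\le\tau$. We apply Lemma 2.1 (ii) again. Since $H_{\rho,\delta}$ increases with $\rho$, the resulting sum telescopes:
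$$
\sum_{\rho_{i+1}<\rho\le\rho_i}\mathbf 1[H_{\rho,\delta}\le\tau]\,(H_{\rho,\delta}-H_{\rho/q,\delta})\le\tau .
$$
Summing in $i$ yields (3.2).

Now set
$$
\phi_k=f\,\mathbf 1[\theta\le N^{-2}q^{kn}],\qquad \psi_k=f\,\mathbf 1[N^{-2}q^{kn}<\theta\le Nq^{kn}],
$$
$$
g_k=\psi_k\mathbf 1[H\le B^{-5}q^{kn}],\qquad h_k=f\,\mathbf 1[B^{-5}q^{kn}<H\le Bq^{kn}].
$$
Outside $\Omega$ we have $A_kf\le A_k\phi_k+A_kg_k+A_kh_k$. Counting the admissible $k$ at each point shows that
$$
\sum_k\|\psi_k\|_1\lesssim B\|f\|_1,\qquad\sum_k\|h_k\|_1\lesssim(\log B)\|f\|_1. \tag{3.3}
$$

Let $X_k$ be the exceptional set of Lemma 2.2 (i) for $\psi_k$ and $\lambda=B^{-2}$. Since $A_kg_k\le A_k\psi_k$, the asserted pointwise inequality holds with
$$
G_k=G_k(\phi_k,\infty)+G_k(\psi_k,B^{-2}),\qquad b_k=A_kh_k+\mathbf 1_{X_k}A_kg_k .
$$
By Lemma 2.2 (ii), (3.1) and (3.3),
$$
\sum_k\|G_k\|_2^2\lesssim(N^{-1}+q^{-N/2})\|f\|_1+B^{-2}\sum_k\|\psi_k\|_1\lesssim B^{-1}\|f\|_1 .
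$$
Finally, $\operatorname{meas}(X_k)\le B^2\|\psi_k\|_1$, while $\|A_kg_k\|_2^2\lesssim B^{-4}\|\psi_k\|_1$ by (3.2). The Cauchy–Schwarz inequality gives $\|\mathbf 1_{X_k}A_kg_k\|_1\lesssim B^{-1}\|\psi_k\|_1$. Together with (3.3) this proves the bound for $b_k$. $\square$

**Proof of Theorem I.** Let $f\ge0$. Since $\mathcal L_3(2s)\lesssim\mathcal L_3(s)$, it suffices to show that
$$
\operatorname{meas}\{\mathcal Mf>q^d+3\}\lesssim\int f\mathcal L_3(f).
$$
Let $\{Q\}$ be the maximal cubes with $f_Q>1$. Their total measure is at most $\|f\|_1$. We have $f_Q\le q^d$ for each of them, and $f\le1$ almost everywhere outside their union.

For $i\ge1$ put $B_i=2^i$ and $N_i=2^{B_i}$. Let $f_i$ be the part of $f$ where $i$ is the least index with $f\le q^{N_i/2}$. Then $i\lesssim\mathcal L_3(f)$ wherever $f_i\ne0$. Apply Proposition 3.1 to each $f_i\mathbf 1_Q$ with $B=B_i$, obtaining $\Omega^{i,Q}$, $G_k^{i,Q}$ and $b_k^{i,Q}$.

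If $q^k$ does not exceed the side of $Q$, then $A_k(f\mathbf 1_Q)$ is supported in $Q$; we set $G_k^{i,Q}=b_k^{i,Q}=0$ in this case. The union of all the sets $Q$ and $\Omega^{i,Q}$ has measure $\lesssim\|f\|_1$. Outside this union,
$$
\mathcal Mf\le1+q^d+\sum_i\Big(\sum_k\Big|\sum_QG_k^{i,Q}\Big|^2\Big)^{1/2}+\sum_{i,Q,k}b_k^{i,Q}.
$$
By Lemma 2.2 (iii), the first sum has $L^2$ norm
$$
\lesssim\sum_i(2^{-i}\|f_i\|_1)^{1/2}\lesssim\|f\|_1^{1/2}.
$$
The second sum has $L^1$ norm $\lesssim\sum_i i\|f_i\|_1\lesssim\int f\mathcal L_3(f)$. Chebyshev's inequality finishes the proof. $\square$

## 4. Projections with prescribed multiplicities

Let $R_N=\mathcal O/t^N\mathcal O$. We identify its elements with polynomials of degree less than $N$. An $\mathbb F_q$-linear map $T$ on $R_N$ is called *triangular* if it maps each $t^jR_N$ into itself. For $m\in\mathcal O$ put
$$
Z_T(m)=\operatorname{card}\ker(T-m).
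$$
This is the multiplicity with which the graph of $T$ projects along lines of slope $m$. We begin with an exact form of the Perron tree. For Besicovitch sets over $K$, see [5].

**Lemma 4.1.** *Let $c\ge0$ be an integer and let $N_c=q+q^2+\dots+q^c$.*

*(i) There is a triangular map $T_c$ on $R_{N_c}$ with $Z_{T_c}(m)=q^c$ for all $m\in\mathcal O$.*

*(ii) For $b\in\mathcal O$ and $a\ge1$ there is a triangular map $T$ on $R_{N_c+a}$ such that $Z_T(m)=q^{a+c}$ for $m\in b+t^a\mathcal O$, and $Z_T(m)=|m-b|^{-1}$ for all other $m\in\mathcal O$.*

*(iii) For $c\ge1$ and $\alpha\in\mathbb F_q$ there is a triangular map $T^\alpha$ on $R_{q^c-1}$ such that $Z_{T^\alpha}(m)=1$ if $[m]_0=\alpha$, and $Z_{T^\alpha}(m)=q^c$ otherwise.*

*Proof.* For $c=0$, (i) is trivial. We show next that (i) implies (ii) for the same $c$. Let $T_c$ act on $R_{N_c+a}$ by first reducing modulo $t^{N_c}$, and put $T=b+t^aT_c$. If $m=b+t^am'$ with $m'\in\mathcal O$, then $T-m=t^a(T_c-m')$, whose kernel has $q^{a+c}$ elements. Otherwise $b-m=t^je$ with $j<a$ and $|e|=1$. Then $T-m=t^j(e+t^{a-j}T_c)$. The second factor is invertible, so the kernel has $q^j$ elements.

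Given triangular maps $T$ on $R_N$ and $T'$ on $R_{N'}$, define their concatenation on $R_{N+N'}$ by
$$
T''(x+t^Nx')=Tx+t^NT'x'.
$$
It is triangular. The map $T''-m$ acts as $T'-m$ on the subspace $t^NR_{N+N'}$, and as $T-m$ on the quotient. Hence $Z_{T''}(m)=Z_T(m)Z_{T'}(m)$ whenever one of the two factors equals $1$.

Now take the maps in (ii) with $a=1$ and $b\in\mathbb F_q$. For each $m$ exactly one of them has $Z_T(m)\neq1$. Concatenating all $q$ of them gives (i) for $c+1$. Omitting the one with $b=\alpha$ gives (iii) for $c+1$. $\square$

A *slab of order $a$* in $\mathcal O^{1+g}$ is a set of the form
$$
\{(\mu_0,\dots,\mu_g):\ \mu_0+\xi_1\mu_1+\dots+\xi_g\mu_g\in b+t^a\mathcal O\},\qquad \xi_j,b\in\mathbb F_q[t]. \tag{4.1}
$$
The next lemma is in the spirit of the theorems on prescribed projections [6], and of the approximation by hyperplane sections in [7]. We need the order of the slabs to be polynomial in $g$ and in the reciprocal of the error.

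**Lemma 4.2.** *Let $g,c\ge1$ and $a=g(q^c-1)$. Let $U\subset\mathcal O^{1+g}$ be defined by a condition on $([\mu_1]_0,\dots,[\mu_g]_0)$. Then there are at most $q^{g+a}$ slabs $S_\nu$ of order $a$, and a set $\Sigma$ of measure at most $gq^{1-c}$, such that*
$$
\sum_\nu\mathbf 1_{S_\nu}=\mathbf 1_U\qquad\text{outside }\Sigma.
$$
*The set $\Sigma$ is invariant under translations by $t^a\mathcal O^{1+g}$.*

*Proof.* Let $N=q^c-1$. For a word $\alpha=(\alpha_1,\dots,\alpha_j)\in\mathbb F_q^j$, $j\le g$, consider the $q^{jN}$ slabs
$$
\Big\{\mu_0\in\sum_{i=1}^jt^{(i-1)N}(T^{\alpha_i}x_i-\mu_ix_i)+t^{jN}\mathcal O\Big\},\qquad x_1,\dots,x_j\in R_N .
$$
Fix $\mu_1,\dots,\mu_g$. Each slab then becomes a ball in the variable $\mu_0$. Appending a letter $\alpha_j$ to a word of length $j-1$ replaces each ball by $q^N$ subballs. By Lemma 4.1 (iii), these partition the ball if $\alpha_j=[\mu_j]_0$. Otherwise they cover a fraction $q^{-c}$ of it.

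Call a word *correct* if $\alpha_i=[\mu_i]_0$ for all its letters. The balls of a correct word partition $\mathcal O$. If only the last letter of a word is wrong, its balls cover a set of measure $q^{-c}$. There are $g(q-1)$ words of this second kind, and we let the section of $\Sigma$ be the union of their balls.

Every incorrect word extends a word of the second kind, so all its balls lie in this section. It remains to take as the $S_\nu$ the slabs of all words of length $g$ which satisfy the condition defining $U$. $\square$

**Definition.** A *block* of length $N$ with multiplicity $Z$ is a list of $q^N$ points $(x,y)\in R_N^2$ with the following property. For each $m\in\mathcal O$, every value of $y-mx$ modulo $t^N$ which occurs in the list occurs exactly $Z(m)$ times.

**Proposition 4.3.** *Let $g,c\ge1$, $s\ge2$, $a=gq^c$ and $\ell\ge a$ be integers. Let $U\subset\mathcal O$ be defined by a condition on at most $g$ digits, at positions in $[0,s-2]$. Then there are a set $\Sigma\subset\mathcal O$ and at most $q^{g+a}$ sets $S_\nu\subset\mathcal O$, all invariant under translations by $t^{as}\mathcal O$, with the following properties.*

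*(i) $\operatorname{meas}(\Sigma)\le gq^{1-c}$, and $\sum_\nu\mathbf 1_{S_\nu}=\mathbf 1_U$ outside $\Sigma$.*

*(ii) For each $\nu$ there is a block of length at most $sq^{\ell+2}$ whose multiplicity equals $q^\ell$ on $S_\nu$ and is at most $q^a$ elsewhere.*

*Proof.* For $v,x\in K$ put
$$
\pi(v)=\sum_i[v]_{is}t^i,\qquad x^*=\sum_i[x]_it^{is}.
$$
Since there are no carries in $K$,
$$
\pi(vx^*)=\pi(v)\,x. \tag{4.2}
$$
Let $u_1,\dots,u_{g'}$ be the given positions, where we may assume $1\le g'\le g$, and let $u_0=s-1$. For $m\in\mathcal O$ put $\mu_j=\pi(t^{-u_j}m)$. The $\mu_j$ are made up of disjoint sets of digits of $m$. So $m\mapsto(\mu_0,\dots,\mu_{g'})$ is a measure preserving map from $\mathcal O$ to $\mathcal O^{1+g'}$, and $[\mu_j]_0=[m]_{u_j}$.

We apply Lemma 4.2 and pull back the resulting sets. The slabs have order $a'=g'(q^c-1)\le a$. This gives (i) and the asserted invariance.

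By (4.2), the pullback of the slab (4.1) is
$$
S=\{m\in\mathcal O:\pi(\eta m)\in b+t^{a'}\mathcal O\},\qquad \eta=t^{-u_0}+\sum_{j\ge1}t^{-u_j}\xi_j^* .
$$
Since $|\eta|<q^s$, we have $\pi(\eta m)\in\mathcal O$ for $m\in\mathcal O$. Lemma 4.1 (ii) gives a map $T$ on some $R_N$, with $N+1\le q^{\ell+2}$, such that $Z_T=q^\ell$ on $b+t^{a'}\mathcal O$ and $Z_T\le q^a$ elsewhere.

Let $Y\subset R_{s(N+1)}$ consist of the polynomials whose digits at $s,2s,\dots,Ns$ vanish. Consider the list of $q^{s(N+1)}$ points
$$
\big(\eta\,(tx)^*,\ (t\,Tx)^*+y\big)\pmod{t^{s(N+1)}},\qquad x\in R_N,\ y\in Y .
$$
Its projection along slope $m$ is the $\mathbb F_q$-linear map
$$
(x,y)\mapsto(t\,Tx)^*-\eta m\,(tx)^*+y\pmod{t^{s(N+1)}} .
$$
By (4.2), the digits of this expression at $s,2s,\dots,Ns$ vanish if and only if $Tx=\pi(\eta m)x$ in $R_N$. For each such $x$, exactly one $y\in Y$ makes the other digits vanish. So the list is a block with multiplicity $Z_T(\pi(\eta m))$, and (ii) follows. $\square$

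## 5. The lower bound

We first work in the plane. A *configuration* of depth $D$ and weight $w$ is a list of $w^{-1}q^D$ vertical segments
$$
\{x\}\times(y+t^D\mathcal O),\qquad x,y\in\mathbb F_q[t].
$$
Repetitions are allowed. Each segment carries mass $wq^{-D}$, so the total mass is one. For $k\ge1$ and a compact open set $P\subset\mathcal O$ of slopes, define on $\mathcal O^2$
$$
F_k^P(m,z)=w\sum_{\text{segments}}\mathbf 1_P(m-2t^kx)\,\mathbf 1\big[z\in y-mx+t^kx^2+t^D\mathcal O\big]. \tag{5.1}
$$
This function is additive in $P$, and its integral is $\operatorname{meas}(P)$. Put
$$
\sigma_k(P)=\operatorname{meas}(\operatorname{supp}F_k^P),\qquad e_k(P)=\|F_k^P\|_2^2 .
$$
Cutting the segments into shorter ones increases the depth, but changes neither $w$ nor $F_k^P$. We call $P$ *resolved* if it is invariant under translations by $t^D\mathcal O$.

Fix $L\ge1$ and put $\beta=q^{-nL}$. We use two operations on configurations.

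**Insertion.** Take a block of length $N\le D$. Replace each segment by the $q^N$ segments
$$
\{x+t^D\bar x\}\times\big(y+t^D(\bar y+\omega)+t^{D+N}\mathcal O\big),
$$
where $(\bar x,\bar y)$ runs through the block. Here $\omega\in R_N$ is chosen uniformly at random, independently for each old segment. The weight does not change. We denote the new quantities by a tilde.

**Lemma 5.1.** *Let $Z$ be the multiplicity of the block, and suppose that $P$ is resolved before the insertion. Then $\operatorname{supp}\tilde F_k^P\subset\operatorname{supp}F_k^P$, and*
$$
\tilde\sigma_k(P)\le w^{-1}\int_PZ^{-1},\qquad \mathbb E\,\tilde e_k(P)\le e_k(P)+w\int_PZ .
$$

*Proof.* Consider one old segment and put $\bar m=m-2t^kx$. Since $P$ is resolved, all the new segments have the factor $\mathbf 1_P(\bar m)$ in (5.1). Their $z$-balls are
$$
y-mx+t^kx^2+t^D(\bar y-\bar m\bar x+\omega)+t^{D+N}\mathcal O;
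$$
the term $t^{k+2D}\bar x^2$ has been absorbed, because $N\le D$.

So the old term in (5.1) is multiplied by a function which equals $Z(\bar m)$ on a fraction $1/Z(\bar m)$ of the old ball and vanishes on the rest. At each point this factor has mean $1$ and second moment $Z(\bar m)$. The factors of different segments are independent. Summing over the $w^{-1}q^D$ segments gives the assertions. $\square$

**Splitting.** Suppose that all abscissae $x$ have degree less than $D$, and let $k^*\ge L$. Put $v_\nu=D+3\nu L$ for $1\le\nu\le n$, and define
$$
W=\operatorname{span}_{\mathbb F_q}\{t^{v_\nu+i}:1\le\nu\le n,\ 0\le i<L\},
$$
$$
\Lambda=\{v_\nu+k^*-i:1\le\nu\le n,\ 1\le i\le L\}.
$$
Replace each segment by its $\beta^{-1}$ horizontal translates by the elements of $W$, and replace the weight by $\beta w$. Let $\mathcal O_\Lambda$ be the set of $m\in\mathcal O$ whose digits at the positions in $\Lambda$ vanish. The following is the analogue of [7, Lemma 2.3].

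**Lemma 5.2.** *Let $V$ be resolved. Then $\tilde F_k^V=F_k^V$ for all $k\ge1$. The set $P=V\cap\mathcal O_\Lambda$ has measure $\beta\operatorname{meas}(V)$. For $k=k^*-j$ with $0\le j<L$,*
$$
\tilde\sigma_k(P)=\beta q^{nj}\sigma_k(V),\qquad\tilde e_k(P)=\beta q^{-nj}e_k(V).
$$

*Proof.* The first assertion holds because $W\subset t^D\mathcal O$. The second holds because all positions in $\Lambda$ are at least $D+k^*$.

For the same reason $t^kx$ has no nonzero digit in $\Lambda$ when $k\le k^*$. Hence $\tilde F_k^P(m,z)=F_k^V(m,z)\chi(m)$, where $\chi(m)$ is the proportion of $\omega\in W$ with $m-2t^k\omega\in\mathcal O_\Lambda$.

For $k=k^*-j$, the digits of $2t^k\omega$ are free at exactly $nj$ positions of $\Lambda$, and they vanish at the other $n(L-j)$. So $\chi=q^{-nj}$ on a set of measure $\beta q^{nj}$, and $\chi=0$ elsewhere. Finally, $F_k^V$ depends only on the digits of $m$ at positions below $D$, while $\chi$ depends only on those in $\Lambda$. $\square$

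**Proof of Theorem II.** We fix the parameters
$$
I=\tfrac12(\beta^{-1}-1),\qquad g=1+nLI,\qquad a=gq^c,\qquad w_1=\beta q^{-g-2a},
$$
where $c$ is the least integer with $Igq^{1-c}\le\beta/12$. Note that $1/3\le I\beta\le1/2$.

We start with $w_1^{-1}$ copies of the segment $\{0\}\times\mathcal O$. For this configuration $e_k(\mathcal O)=1$. Put $U_1=\{m\in\mathcal O:[m]_0\ne0\}$ and $D_1=2$.

*The rounds.* There will be $I$ rounds. At the start of round $i$ the following hold.

- The weight is $w_i=\beta^{i-1}w_1$.
- The depth and the degrees of all abscissae are less than $D_i$.
- All sets of slopes introduced so far are defined by digits at positions at most $D_i-2$.
- The set $U_i$ is defined by $1+(i-1)nL\le g$ digits, and its measure is $(1-q^{-1})(1-\beta)^{i-1}\ge1/3$.

Define $\ell_i$ by $w_iq^{\ell_i}=\beta^{-i}$; then $\ell_i\ge a$. Apply Proposition 4.3 to $U_i$ with $s=D_i$ and $\ell=\ell_i$. This yields a set $\Sigma_i$, sets $S_\nu$, and blocks with multiplicities $Z_\nu$. Put
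$$
V_i=U_i\setminus(\Sigma_1\cup\dots\cup\Sigma_i).
$$
By the choice of $c$, the sets $\Sigma_1,\dots,\Sigma_I$ have total measure at most $\beta/12$. So $\operatorname{meas}(V_i)\ge1/4$.

Cut the segments to depth $D_iq^{\ell_i+2}$. All sets of slopes introduced so far are then resolved, and no block is longer than the depth. Insert the blocks one after another. The resulting depth $D$ satisfies
$$
D\le2q^{g+a+\ell_i+2}D_i, \tag{5.2}
$$
and all abscissae have degree less than $D$. Now split with $k^*=iL$, and put
$$
P_i=V_i\cap\mathcal O_\Lambda,\qquad U_{i+1}=U_i\setminus\mathcal O_\Lambda,\qquad D_{i+1}=D+3nL+iL+1 .
$$
This completes round $i$. Note that only the ordinates of the segments are random.

*Estimates in one round.* Outside $\Sigma_i$, each point of $U_i$ lies in exactly one $S_\nu$, and each other point lies in none. Since $w_iq^aq^{g+a}\le\beta$, we have
$$
w_i\sum_\nu Z_\nu\le\beta^{-i}\mathbf 1_{U_i}+\beta\qquad\text{outside }\Sigma_i . \tag{5.3}
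$$
The sets $V_i$ decrease, and splitting does not change $e_k$ on resolved sets. Hence, by Lemma 5.1 and (5.3), after the insertions of round $i$,
$$
\mathbb E\,e_k(V_i)\le1+\sum_{j=1}^i(\beta^{-j}+\beta)\le2\beta^{-i}.
$$
Once the block belonging to $S_\nu$ has been inserted, we have
$$
\sigma_k(V_i\cap S_\nu)\le\beta^i\operatorname{meas}(V_i\cap S_\nu),
$$
and later insertions only shrink the supports. The sets $V_i\cap S_\nu$ partition $V_i$, so $\sigma_k(V_i)\le\beta^i$ after the insertions.

We now apply Lemma 5.2. At the end of round $i$, for $(i-1)L<k\le iL$,
$$
\beta/4\le\operatorname{meas}(P_i)\le\beta,\qquad\sigma_k(P_i)\le\beta q^{-nk},\qquad\mathbb E\,e_k(P_i)\le2\beta q^{nk}. \tag{5.4}
$$

*The effect of later rounds.* In round $j>i$ we follow the resolved set $P_i\setminus(\Sigma_{i+1}\cup\dots\cup\Sigma_j)$. It is disjoint from $U_j$ and $\Sigma_j$, and it has measure at most $\beta$. By Lemmas 5.1 and 5.2 and by (5.3), the round does not increase $\sigma_k$ for this set, and it increases $\mathbb E\,e_k$ by at most $\beta^2$.

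Put $P_i'=P_i\setminus\bigcup_j\Sigma_j$. For the final configuration and $(i-1)L<k\le iL$, we obtain from (5.4)
$$
\operatorname{meas}(P_i')\ge\beta/6,\qquad\sigma_k(P_i')\le\beta q^{-nk},\qquad\mathbb E\,e_k(P_i')\le3\beta q^{nk}.
$$

Let $X_k=\{F_k^{P_i'}>q^{nk}/12\}$. By the first two bounds, the integral of $F_k^{P_i'}$ over $X_k$ is at least $\beta/12$. The inequalities of Cauchy–Schwarz and Jensen give
$$
\mathbb E\operatorname{meas}(X_k)\ge\frac{(\beta/12)^2}{3\beta q^{nk}}=\frac{\beta q^{-nk}}{432}.
$$
We may therefore fix a configuration for which
$$
\sum_{k=1}^{IL}q^{nk}\operatorname{meas}(X_k)\ge\frac{IL\beta}{432}\ge\frac L{1296}. \tag{5.5}
$$
Since $P_i'\subset U_1$ and $k\ge1$, we have $|m|=1$ on $X_k$.

*The function.* Let $D$ be the final depth. Spread the mass of each segment uniformly over the cube $(x,0,\dots,0,y)+t^D\mathcal O^d$. This defines a function $f\ge0$ supported in $\mathcal O^d$, with $\int f=1$ and $\|f\|_\infty\le q^{dD}$. By (2.4), in the coordinates (2.3),
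$$
A_kf=q^{-nk}F_k^{\mathcal O}(2\xi_1,z)\qquad\text{for }\xi\in\mathcal O^n .
$$
Thus $A_kf>1/12$ on a set of measure $q^{nk}\operatorname{meas}(X_k)$ which is contained in $\{|x_1|=q^k\}$. These sets are disjoint for different $k$, so (5.5) gives the asserted lower bound.

It remains to estimate $D$. We have
$$
g\lesssim\beta^{-2},\qquad q^c\lesssim\beta^{-4},\qquad a\lesssim\beta^{-6},\qquad \ell_i=g+2a+2inL\lesssim\beta^{-6}.
$$
By (5.2), $\log D_{i+1}\le\log D_i+C\beta^{-6}$. Hence $\log D\lesssim\beta^{-7}=q^{7nL}$, and $\|f\|_\infty\le\exp\exp(Cq^{7nL})$. $\square$

## 6. Divergence and counterexamples

**Proof of Theorem 1.1.** If (i) holds then $\varphi\gtrsim\mathcal L_3$, and Theorem I gives (ii). For locally constant functions of compact support we have $A_kf\to f$ everywhere as $k\to-\infty$. These functions are dense in $L\log\log\log L$, so Theorem I also gives (iii).

Suppose that (i) fails. For each $j\ge1$ there are arbitrarily large $s_j$ with $\varphi(s_j)\le2^{-j}\mathcal L_3(s_j)$. Let $f_j$ be the function of Theorem II with $L=L_j=\lfloor c_0\mathcal L_3(s_j)\rfloor$. If $c_0=c_0(d,q)>0$ is small and $s_j$ is large, then
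$$
12j\|f_j\|_\infty\le s_j,\qquad 1\le\varphi(s_j)\lesssim2^{-j}L_j .
$$
Put $r_j=L_jq^{nL_j}+j$ and $g_j(x)=12j\,f_j(t^{-r_j}x)$. By scaling, $\sup_{k\le-j}A_kg_j>j$ on a set $Y_j\subset\mathcal O^d$ of measure $\gtrsim L_jq^{-dr_j}$. Moreover
$$
\int\Phi(g_j)\le12j\,\varphi(s_j)q^{-dr_j},\qquad \operatorname{meas}(\operatorname{supp}g_j)\le q^{-dr_j}.
$$

Choosing translations in the group $\mathcal O^d$ at random, we find $\lceil j/\operatorname{meas}(Y_j)\rceil$ translates of $Y_j$ which cover $\mathcal O^d$ up to a set of measure at most $e^{-j}$. Let $f$ be the supremum of the corresponding translates of $g_j$, taken over all $j$.

The supports of these translates have total measure $\lesssim\sum_jj/L_j<\infty$. So at almost every point the supremum is a finite maximum, and
$$
\int\Phi(f)\lesssim\sum_jj^2\varphi(s_j)/L_j\lesssim\sum_jj^22^{-j}<\infty .
$$
By the Borel–Cantelli lemma, $\limsup_{k\to-\infty}A_kf=\infty$ almost everywhere in $\mathcal O^d$. So (iii) fails. Since $\int\Phi(f/\alpha)\le\alpha^{-1}\int\Phi(f)$ for $\alpha\ge1$, (ii) fails as well. $\square$

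**Proof of Proposition 1.2.** Let $\kappa=n(p-1)\in(0,1)$. Choose $J\subset\{1,2,\dots\}$ with $\operatorname{card}(J\cap[0,j))=\kappa j+O(1)$. Let $E_0$ consist of the elements of $\mathcal O$ whose digits vanish outside $J$, and let $C$ consist of those whose digits vanish on $J$. The set
$$
E=\{(1+e)^{-1}:e\in E_0\}
$$
has the required covering numbers.

Let $x\in\mathcal O^d$ satisfy $|x'\cdot x'|=1$. Such points form a set of positive measure. Solving digit by digit, we find $c\in C$ and $e\in E_0$ with
$$
x_d=c+(1+e)\,x'\cdot x'.
$$
This says that $x-r\gamma(x'/r)=(0,c)$ for $r=(1+e)^{-1}\in E$.

Let $C_j=(\{0\}\times C)+t^j\mathcal O^d$, a set of measure $\approx q^{-jnp}$. Then $x-r\gamma(u)\in C_j$ whenever $|u-x'/r|\le q^{-j}$. Hence the function
$$
f=\sum_{j=1}^Nq^{jn}\mathbf 1_{C_j}
$$
satisfies $\mathcal M_Ef(x)\ge N$ for all these $x$, whereas $\|f\|_{L^{p,\sigma}}\lesssim N^{1/\sigma}$. Letting $N\to\infty$ proves the proposition. $\square$

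## References

[1] C. P. Calderón, *Lacunary spherical means*, Illinois J. Math. **23** (1979), 476–484.

[2] M. Christ, *Weak type (1,1) bounds for rough operators*, Ann. of Math. **128** (1988), 19–42.

[3] L. Cladek and B. Krause, *Improved endpoint bounds for the lacunary spherical maximal operator*, Anal. PDE **17** (2024), 2011–2032.

[4] R. R. Coifman and G. Weiss, *Book review: Littlewood–Paley and multiplier theory*, Bull. Amer. Math. Soc. **84** (1978), 242–250.

[5] E. P. Dummit and M. Hablicsek, *Kakeya sets over non-archimedean local rings*, Mathematika **59** (2013), 257–266.

[6] K. J. Falconer, *Sets with prescribed projections and Nikodym sets*, Proc. London Math. Soc. **53** (1986), 48–64.

[7] X. Lai and S. Liu, *Failure of weak type (1,1) for the lacunary spherical maximal operator*, arXiv:2612.26394.

[8] J. Roos and A. Seeger, *Problems on spherical maximal functions*, arXiv:2511.11283.

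[9] A. Seeger, T. Tao and J. Wright, *Endpoint mapping properties of spherical maximal operators*, J. Inst. Math. Jussieu **2** (2003), 109–144.

[10] A. Seeger, T. Tao and J. Wright, *Pointwise convergence of lacunary spherical means*, in: Harmonic Analysis at Mount Holyoke, Contemp. Math. **320**, Amer. Math. Soc., 2003, 341–351.

[11] A. Seeger, T. Tao and J. Wright, *Singular maximal functions and Radon transforms near $L^1$*, Amer. J. Math. **126** (2004), 607–647.
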